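\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\modd}{mod}
\newcommand{\udim}{\underline{\dim}\,}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Tors}{\mathsf{T}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\begin{abstract}
The torsion classes described by $\tau$-tilting theory are the functorially finite ones. Given a module over a finite dimensional algebra, one would like to know whether the torsion class it generates is functorially finite and, if it is, how large the corresponding support $\tau$-tilting module can be. We answer both questions for arbitrary algebras. We give an explicit bound, which is polynomial in the dimensions of the module and the algebra when the number of simple modules is fixed. It follows that functorial finiteness of finitely generated torsion classes, left finiteness of bricks, and the property of being a $c$-vector are decidable.
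\end{abstract}

\title{Deciding Functorial Finiteness of Torsion Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $\Lambda$ be a finite dimensional algebra. A \textit{torsion class} is a class of $\Lambda$-modules closed under quotients and extensions. Among torsion classes, the functorially finite ones, in the sense of Auslander and Smal{\o} \cite{AS80}, have by far the richest theory. They are in bijection with support $\tau$-tilting modules and two-term silting complexes \cite{AIR} and with left finite semibricks \cite{Asai}, and they give rise to finite dimensional localizations of $\Lambda$ \cite{MS}.

Every module $M$ lies in a smallest torsion class $\Tors(M)$. Every functorially finite torsion class has this form, but already over the Kronecker algebra there are two-dimensional modules $M$ for which $\Tors(M)$ is not functorially finite. This leads to two questions.
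\begin{enumerate}
\item Can one decide, given $\Lambda$ and $M$, whether $\Tors(M)$ is functorially finite?
\item If it is, how large is its support $\tau$-tilting module in terms of $\Lambda$ and $M$?
\end{enumerate}

The class $\Tors(M)$ is known to be functorially finite when $M$ is $\tau$-rigid \cite{AS81}, and for all $M$ when $\Lambda$ is $\tau$-tilting finite \cite{DIJ}. It may fail to be so when $M$ is a direct sum of two $\tau$-rigid modules, even over a path algebra \cite{IRTT}. Asai has conjectured a lattice-theoretic characterization of functorially finite torsion classes and has proved it for hereditary algebras \cite{Asai26}. In general, a positive answer to the first question for a particular $M$ can be confirmed by searching through $\tau$-rigid modules, and the problem is to know when to stop searching.

The second question is already of interest for a brick $B$. When $\Tors(B)$ is functorially finite, $B$ is called \textit{left finite}, and Demonet, Iyama, and Jasso put these bricks in bijection with the indecomposable $\tau$-rigid modules \cite[Theorem 4.1]{DIJ}. Their map passes from a $\tau$-rigid module to a quotient of it, and it does not say how much is lost. Mousavand and Paquette showed that such bricks have open orbits \cite{MP23}. Hence there are finitely many of them in each dimension, and some bound exists for each algebra, but this argument gives no estimate. We do not know of an earlier explicit bound or decision procedure that applies to all algebras.

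In this paper we answer both questions. Suppose that $\Lambda$ has dimension $d$ and has $n$ simple modules. In Theorem~\ref{thm:bound}, we show that if a functorially finite torsion class is generated by modules of dimension at most $m$, then its basic support $\tau$-tilting module has dimension at most
\[
\bigl(n^2\, d\, m^{n-1}\bigr)^{2^n}.
\]
In Corollary~\ref{cor:count}, we deduce that every algebra has only polynomially many left finite bricks of dimension at most $m$. In Theorem~\ref{thm:alg} and Corollary~\ref{cor:cvec}, we give algorithms that decide whether $\Tors(M)$ is functorially finite and whether a given vector is a $c$-vector of $\Lambda$. The degree of our bound in $m$ has to grow with $n$ (Example~\ref{ex:lower}), although we do not determine its optimal value. No bound of this kind holds for functorially finite wide subcategories (Example~\ref{ex:wide}).

We work with $g$-vectors instead of constructing the support $\tau$-tilting module by repeated extensions. We order its summands so that none is generated by the earlier ones; such orderings, and the quotients attached to them, were studied by Mendoza and Treffinger \cite{MT}. We then pair $g$-vectors with dimension vectors of quotient modules, as in the theory of semistable torsion classes \cite{BKT, AI}. The main observation is that suitable quotients of the generators make this pairing triangular. Thus each $g$-vector is congruent to a short vector modulo the earlier ones. A standard estimate, which amounts to bounding a $c$-vector by the dual $g$-vector (compare \cite{Fu, Tre, Asai}), controls the difference.

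The paper is organized as follows. In Section~\ref{sec:prelim}, we recall torsion classes, two-term silting complexes, and left finite bricks. In Section~\ref{sec:g}, we establish the properties of $g$-vectors described above. In Section~\ref{sec:main}, we combine them to prove the main results, and we end with examples.

\section{Preliminaries}\label{sec:prelim}

Throughout, $K$ is an algebraically closed field and $\Lambda = KQ/I$, where $Q$ is a quiver with vertices $1,\dots,n$ and $I$ is an admissible ideal. We put $d=\dim_K\Lambda$. Modules are finite dimensional right modules, which we identify with representations of $(Q,I)$. The indecomposable projective and simple modules at a vertex $v$ are $P(v)$ and $S(v)$. For $x,y\in\ZZ^n$ we write $\langle x,y\rangle=\sum_v x_vy_v$ and $\|x\|=\sum_v|x_v|$. In particular, the dimension vector of a module $Y$ satisfies $\|\udim Y\|=\dim Y$.

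\subsection{Torsion classes}
For a module $X$, let $\Fac X$ be the class of quotients of finite direct sums of copies of $X$. The \textit{trace} $\tr_X(Y)$ of $X$ in a module $Y$ is the sum of the images of all morphisms $X\to Y$. Thus $Y\in\Fac X$ if and only if $\tr_X(Y)=Y$.

A torsion class $\TT$ is \textit{functorially finite} if every module has a left and a right $\TT$-approximation. Right approximations always exist, and $\TT$ is functorially finite if and only if $\TT=\Fac X$ for some module $X$; see \cite{Sma} and \cite[Proposition 1.1]{AIR}.

We write $\Tors(\mathcal S)$ for the smallest torsion class containing a set of modules $\mathcal S$. The following description is well known.

\begin{lem}\label{lem:filt}
A module lies in $\Tors(\mathcal S)$ if and only if it has a filtration in which each factor is a quotient of a member of $\mathcal S$. In particular, $Y\in\Tors(M)$ if and only if the sequence $Y_0=Y$, $Y_{k+1}=Y_k/\tr_M(Y_k)$ reaches zero.
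\end{lem}

\begin{proof}
The modules with such a filtration lie in $\Tors(\mathcal S)$, and they form a class that contains $\mathcal S$ and is closed under quotients and extensions. This proves the first statement. If the sequence reaches zero, then $Y$ is filtered by modules in $\Fac M$. Conversely, if $Y\in\Tors(M)$, then every $Y_k$ lies in $\Tors(M)$, and $\tr_M(Y_k)\neq0$ as long as $Y_k\neq 0$.
\end{proof}

\begin{defn}
Let $m\ge1$. A torsion class is \textit{generated in dimension $m$} if it equals $\Tors(\mathcal S)$ for a set $\mathcal S$ of modules of dimension at most $m$.
\end{defn}

\subsection{Two-term silting complexes}
A \textit{two-term complex} is a complex $P=(P^{-1}\to P^0)$ of projective modules, regarded as an object of the homotopy category $K^b(\proj\Lambda)$. We always represent it by a complex without contractible summands. Its \textit{$g$-vector} $g(P)\in\ZZ^n$ has as its $v$-th entry the multiplicity of $P(v)$ in $P^0$ minus the multiplicity of $P(v)$ in $P^{-1}$.

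For a module $Y$, let $E(P,Y)$ be the cokernel of $\Hom(P^0,Y)\to\Hom(P^{-1},Y)$. The kernel of this map is $\Hom(H^0(P),Y)$, so
\begin{equation}\label{eq:pairing}
\langle g(P),\udim Y\rangle=\dim\Hom(H^0(P),Y)-\dim E(P,Y).
\end{equation}
The functor $E(P,-)$ is right exact. By the snake lemma, a short exact sequence $0\to Y'\to Y\to Y''\to0$ yields an exact sequence
\begin{equation}\label{eq:snake}
\Hom(H^0(P),Y)\longrightarrow\Hom(H^0(P),Y'')\longrightarrow E(P,Y').
\end{equation}

A two-term complex $P$ is \textit{presilting} if $\Hom(P,P[1])=0$, and \textit{silting} if in addition it generates $K^b(\proj\Lambda)$ as a thick subcategory. Since $\Hom(P,P[1])\cong E(P,H^0(P))$, right exactness shows that a presilting complex $P$ satisfies
\begin{equation}\label{eq:vanish}
E(P,Y)=0\quad\text{for all } Y\in\Fac H^0(P).
\end{equation}
We use the following results of Adachi, Iyama, and Reiten.

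\begin{thm}[{\cite[Sections 2, 3, and 5]{AIR}}]\label{thm:AIR}
Let $P$ be a two-term presilting complex.
\begin{enumerate}
\item[(a)] The class $\Fac H^0(P)$ is a functorially finite torsion class.
\item[(b)] The modules $P^0$ and $P^{-1}$ have no nonzero common summand, and $P$ is determined up to isomorphism by $g(P)$.
\item[(c)] The complex $P$ has at most $n$ nonisomorphic indecomposable summands, with equality if and only if it is silting. In that case the $g$-vectors of these summands form a basis of $\ZZ^n$.
\item[(d)] The map $T\mapsto\TT=\Fac H^0(T)$ is a bijection from basic two-term silting complexes to functorially finite torsion classes. An indecomposable summand of $T$ either has the form $P(v)[1]$ or has indecomposable $H^0$. The latter modules are pairwise nonisomorphic, and they are exactly the indecomposable Ext-projective objects of $\TT$.
\end{enumerate}
\end{thm}

The module $H^0(T)$ in (d) is the \textit{basic support $\tau$-tilting module} of $\TT$. By (b), the two terms of a presilting complex $P$ together have $\|g(P)\|$ indecomposable summands. Each of these has dimension at most $d$, so
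\begin{equation}\label{eq:size}
\dim H^0(P)\le\dim P^0\le d\,\|g(P)\|.
\end{equation}

\begin{ex}\label{ex:kronecker}
Let $\Lambda$ be the path algebra of the Kronecker quiver $1\rightrightarrows2$, and let $M_k$ be the indecomposable module of dimension vector $(k,k+1)$. For $k\geq1$, the class $\Tors(M_k)=\Fac M_k$ is functorially finite. Its support $\tau$-tilting module is $M_{k+1}\oplus M_k$, and the corresponding $g$-vectors are $(k+1,-k)$ and $(k,1-k)$. On the other hand, if $R$ is indecomposable of dimension vector $(1,1)$, then $\Tors(R)$ is not functorially finite.
\end{ex}

\subsection{Bricks and $c$-vectors}
A module $B$ is a \textit{brick} if $\End(B)=K$, and it is \textit{left finite} if moreover $\Tors(B)$ is functorially finite. A module $X$ is \textit{$\tau$-rigid} if $\Hom(X,\tau X)=0$. Equivalently, its minimal projective presentation is presilting. The $\tau$-rigid modules are exactly the modules $H^0(P)$ with $P$ a two-term presilting complex, and such a module $X$ is Ext-projective in $\Fac X$ \cite{AIR}.

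\begin{thm}[{\cite[Section 4]{DIJ}}]\label{thm:DIJ}
The map $X\mapsto B=X/(\rad\End X)X$ is a bijection from indecomposable $\tau$-rigid modules to left finite bricks, up to isomorphism. It satisfies $\Tors(B)=\Fac X$, and $B$ is determined by $\Tors(B)$.
\end{thm}

The \textit{$c$-vectors} of a two-term silting complex are the members of the basis dual to the basis in Theorem~\ref{thm:AIR}(c). Taken over all two-term silting complexes, the $c$-vectors of $\Lambda$ are exactly the vectors $\pm\udim B$ with $B$ a left finite brick \cite{Fu, Tre, Asai}.

\section{Properties of $g$-vectors}\label{sec:g}

In this section we prove four lemmas on the $g$-vectors of a silting complex. The first three show that, when the torsion class has small generators, each $g$-vector is close to the lattice spanned by the preceding ones. The last one limits how far along that lattice it can lie.

Fix a basic two-term silting complex $T=T_1\oplus\dots\oplus T_n$ with each $T_i$ indecomposable. Put
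\[
X_i=H^0(T_i),\qquad g_i=g(T_i),\qquad \TT=\Fac H^0(T).
\]
By \eqref{eq:pairing} and \eqref{eq:vanish}, we have
\begin{equation}\label{eq:nonneg}
\langle g_i,\udim Y\rangle=\dim\Hom(X_i,Y)\geq0\quad\text{for all } Y\in\TT \text{ and all } i.
\end{equation}

We begin by choosing a numbering of the summands. On the nonzero modules $X_i$, it is the reverse of a torsion-free admissible ordering in the sense of \cite{MT}. We include the short proof of its existence.

\begin{lem}\label{lem:order}
The summands of $T$ can be numbered so that, for some $s$ with $0\le s\le n$, we have $X_1=\dots=X_s=0$ and $X_j\notin\Fac(X_1\oplus\dots\oplus X_{j-1})$ for all $j>s$.
\end{lem}

\begin{proof}
Let $Z$ be the direct sum of a nonempty subset of the nonzero modules $X_i$. We claim that one of its summands is not generated by the others. The summands are indecomposable and pairwise nonisomorphic, so every morphism between two different ones lies in $\rad\End Z$. If each summand were generated by the others, we would have $(\rad\End Z)Z=Z$. This is impossible, because $\rad\End Z$ is nilpotent and $Z\neq0$.

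Apply the claim to the sum of all nonzero $X_i$, give the resulting summand the number $n$, remove it, and repeat. The summands with $X_i=0$ receive the remaining numbers.
\end{proof}

From now on the summands are numbered in this way. The next lemma is the only place where the generators of $\TT$ enter.

\begin{lem}\label{lem:triangular}
Suppose that $\TT$ is generated in dimension $m$. Then there are modules $Y_1,\dots,Y_n$, each of dimension at most $m$, such that
\[
\langle g_i,\udim Y_j\rangle=0\ \text{ for } i<j,\qquad \langle g_j,\udim Y_j\rangle\neq0\ \text{ for all } j.
\]
\end{lem}

\begin{proof}
For $j\le s$ we have $T_j=P(v_j)[1]$, where the vertices $v_1,\dots,v_s$ are distinct. In this case we take $Y_j=S(v_j)$.

Now let $j>s$. Put $U=X_1\oplus\dots\oplus X_{j-1}$ and consider the exact sequence
\[
0\longrightarrow\tr_U(X_j)\longrightarrow X_j\longrightarrow Z\longrightarrow0.
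\]
All three modules lie in $\TT$, and $Z\neq0$ by Lemma~\ref{lem:order}. Let $i<j$. By \eqref{eq:vanish} we have $E(T_i,\tr_U(X_j))=0$, so \eqref{eq:snake} shows that every morphism $X_i\to Z$ lifts to $X_j$. The image of the lift is contained in $\tr_U(X_j)$. Therefore $\Hom(X_i,Z)=0$. On the other hand, $\Hom(X_j,Z)\neq0$. By \eqref{eq:nonneg},
\[
\langle g_i,\udim Z\rangle=0\ \text{ for } i<j,\qquad\langle g_j,\udim Z\rangle>0.
\]

By Lemma~\ref{lem:filt}, the module $Z$ has a filtration whose factors $Z_1,\dots,Z_r$ are quotients of the generators of $\TT$. These factors lie in $\TT$ and have dimension at most $m$. By \eqref{eq:nonneg}, all the numbers $\langle g_i,\udim Z_k\rangle$ are nonnegative, and their sum over $k$ is $\langle g_i,\udim Z\rangle$. Hence they all vanish when $i<j$, and at least one of them is positive when $i=j$. We take $Y_j$ to be a factor $Z_k$ with $\langle g_j,\udim Z_k\rangle>0$.
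\end{proof}

\begin{ex}
For the torsion class $\Tors(M_k)$ of Example~\ref{ex:kronecker}, the numbering is $X_1=M_{k+1}$ and $X_2=M_k$. We may take $Y_1=S(1)$ and $Y_2=M_k$, both of which are quotients of $M_k$. Indeed, $g_1=(k+1,-k)$ and $g_2=(k,1-k)$ give
\[
\langle g_1,\udim Y_1\rangle=k+1,\qquad\langle g_1,\udim Y_2\rangle=0,\qquad\langle g_2,\udim Y_2\rangle=1.
\]
\end{ex}

Lemma~\ref{lem:triangular} says nothing about the numbers $\langle g_i,\udim Y_j\rangle$ with $i>j$. However, we can reduce them as in the construction of the Hermite normal form.

\begin{lem}\label{lem:short}
Suppose that $\TT$ is generated in dimension $m$. For each $j$ there is a vector
\[
w\in g_j+\ZZ g_1+\dots+\ZZ g_{j-1}\qquad\text{with}\qquad\|w\|\le n\,m^{n-1}.
\]
\end{lem}

\begin{proof}
Let $y_k=\udim Y_k$ with $Y_k$ as in Lemma~\ref{lem:triangular}, and put $a_k=|\langle g_k,y_k\rangle|\geq1$. Let $A$ be the matrix with rows $y_1,\dots,y_n$, and let $G$ be the matrix with columns $g_1,\dots,g_n$. The product $AG$ is upper triangular, and $\det G=\pm1$ by Theorem~\ref{thm:AIR}(c). Therefore $|\det A|=a_1\cdots a_n$.

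Start with $w=g_j$. For $i=j-1,j-2,\dots,1$ in turn, subtract an integer multiple of $g_i$ from $w$ so that $|\langle w,y_i\rangle|<a_i$. This step does not change $\langle w,y_k\rangle$ for $k>i$. At the end, the vector $b=Aw$ satisfies $|b_k|<a_k$ for $k<j$, $|b_j|=a_j$, and $b_k=0$ for $k>j$. In particular, $|b_k|\le|\det A|$ for all $k$.

Let $u_k$ be the $k$-th column of the adjugate matrix of $A$. Up to sign, its entries are the maximal minors of the matrix with rows $y_l$, $l\neq k$. Expanding these minors gives products of one entry from each row, and each choice of entries occurs at most once. Hence $\|u_k\|\le\prod_{l\neq k}\|y_l\|\le m^{n-1}$. Since $w=(\det A)^{-1}\sum_kb_ku_k$, we obtain $\|w\|\le n\,m^{n-1}$.
\end{proof}

The last lemma holds for every two-term silting complex. Its point is that the $i$-th coordinate is bounded in terms of $g_i$ alone, regardless of the size of the other $g$-vectors.

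\begin{lem}\label{lem:coordinates}
If $w\in\ZZ^n$ and $w=t_1g_1+\dots+t_ng_n$, then $|t_i|\le d\,\|g_i\|\,\|w\|$ for all $i$.
\end{lem}

\begin{proof}
By linearity we may assume that $w$ is a standard basis vector. Thus $w=g(P)$, where $P=P(v)$ is placed in degree zero.

We first recall why there is a triangle
\begin{equation}\label{eq:triangle}
P\xrightarrow{\ u\ }T'\longrightarrow T''\xrightarrow{\ u'\ }P[1]\qquad\text{with } T',T''\in\add T.
\end{equation}
Let $u$ be a left $\add T$-approximation and let $T''$ be its cone, which is a two-term complex. The approximation property and $\Hom(T',T[1])=0$ give $\Hom(T'',T[1])=0$. If $V$ is $T$ or $T''$, then $\Hom(V,T'[1])=0$, and $\Hom(V,P[2])=0$ because $V$ is two-term. Hence $\Hom(V,T''[1])=0$. It follows that $T\oplus T''$ is presilting, so $T''\in\add T$ by Theorem~\ref{thm:AIR}(c).

Among all triangles \eqref{eq:triangle}, choose one in which $T'\oplus T''$ has as few indecomposable summands as possible. Let $a$ and $b$ be the multiplicities of $T_i$ in $T'$ and $T''$. Since $g(P)=g(T')-g(T'')$, we have $t_i=a-b$.

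We claim that the $a$ components $P\to T_i$ of $u$ are linearly independent. Otherwise, after applying an automorphism of $T'$, we can write $T'=T_0'\oplus T_i$ with $u=(u_0,0)$. Then $T''$ is the direct sum of $T_i$ and the cone of $u_0$, so $u_0$ gives a smaller triangle of the form \eqref{eq:triangle}. This is a contradiction. In the same way, the $b$ components $T_i\to P[1]$ of $u'$ are linearly independent. Consequently
\[
a\le\dim\Hom(P,T_i^0)\le d\,\|g_i\|,\qquad b\le\dim\Hom(T_i^{-1},P)\le d\,\|g_i\|.
\]
Since $a$ and $b$ are nonnegative, $|t_i|\le d\,\|g_i\|$.
\end{proof}

\section{Functorially finite torsion classes}\label{sec:main}

We now prove the main results. We first bound the support $\tau$-tilting module of a torsion class in terms of its generators and draw some consequences. Then we turn the bound into an algorithm. For $m\geq1$, put
\[
L(m)=n^2\,d\,m^{n-1},\qquad N(m)=L(m)^{2^n}.
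\]

\begin{thm}\label{thm:bound}
Let $\TT$ be a functorially finite torsion class that is generated in dimension $m$, and let $T=T_1\oplus\dots\oplus T_n$ be the basic two-term silting complex with $\TT=\Fac H^0(T)$. Then
\[
d\,\bigl(\|g(T_1)\|+\dots+\|g(T_n)\|\bigr)\le N(m).
\]
In particular, the basic support $\tau$-tilting module of $\TT$ has dimension at most $N(m)$.
\end{thm}

\begin{proof}
Number the summands as in Lemma~\ref{lem:order}, and write $g_j=g(T_j)$ and $L=L(m)$. We show by induction on $j$ that
\[
\|g_j\|\le L^{2^j-1}.
\]
By Lemma~\ref{lem:short}, there is a vector $w=g_j+\sum_{i<j}t_ig_i$ with $\|w\|\le n\,m^{n-1}$. The integers $t_i$ are coordinates of $w$ in the basis $g_1,\dots,g_n$, so Lemma~\ref{lem:coordinates} gives $|t_i|\le d\,\|g_i\|\,\|w\|$. Therefore
\[
\|g_j\|\le\|w\|+\sum_{i<j}|t_i|\,\|g_i\|\le n\,m^{n-1}\Bigl(1+d\sum_{i<j}\|g_i\|^2\Bigr).
\]
By induction, each term of the last sum is at most $L^{2^j-2}$, and there are $j-1\le n-1$ terms. When $j=1$ the sum is empty. In all cases,
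\[
\|g_j\|\le n\,m^{n-1}\cdot n\,d\,L^{2^j-2}=L^{2^j-1},
\]
as claimed. It follows that $d\sum_j\|g_j\|\le n\,d\,L^{2^n-1}\le L^{2^n}$. The last statement follows from \eqref{eq:size}.
\end{proof}

As a first consequence, the bijection of Theorem~\ref{thm:DIJ} changes dimensions by at most a polynomial.

\begin{cor}\label{cor:brick}
Let $B$ be a left finite brick, and let $X$ be the corresponding indecomposable $\tau$-rigid module. Then
\[
\dim B\le\dim X\le N(\dim B).
\]
\end{cor}

\begin{proof}
The brick $B$ is a quotient of $X$. The module $X$ is indecomposable and Ext-projective in $\Fac X=\Tors(B)$, so it is a summand of the support $\tau$-tilting module of $\Tors(B)$. Now apply Theorem~\ref{thm:bound}.
\end{proof}

We also obtain a quantitative form of the fact that there are finitely many left finite bricks in each dimension.

\begin{cor}\label{cor:count}
There are at most $(2N(m)+1)^n$ functorially finite torsion classes generated in dimension $m$. In particular, the number of isomorphism classes of left finite bricks of dimension at most $m$ is bounded by a polynomial in $m$.
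\end{cor}

\begin{proof}
By Theorem~\ref{thm:AIR}, such a torsion class is determined by the $g$-vector of its basic silting complex, and this vector has norm at most $N(m)$. A left finite brick $B$ is determined by $\Tors(B)$.
\end{proof}

The next corollary says that the process of closing $\Fac M$ under extensions either ends early or never ends. Let $\mathcal C_\ell(M)$ be the class of modules having a filtration with at most $\ell$ factors, all of them in $\Fac M$. By Lemma~\ref{lem:filt}, the union of these classes is $\Tors(M)$.

\begin{cor}\label{cor:gap}
Let $M$ be a nonzero module of dimension $m$. If $\Tors(M)$ is functorially finite, then $\Tors(M)=\mathcal C_{N(m)}(M)$. Otherwise all the inclusions $\mathcal C_1(M)\subseteq\mathcal C_2(M)\subseteq\cdots$ are strict.
\end{cor}

\begin{proof}
Suppose $\Tors(M)=\Fac X$ with $\dim X\le N(m)$. By Lemma~\ref{lem:filt}, the module $X$ lies in $\mathcal C_{N(m)}(M)$. This class is closed under direct sums and quotients, so it contains $\Fac X$.

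Now suppose $\mathcal C_\ell(M)=\mathcal C_{\ell+1}(M)$ for some $\ell$. Then the chain is constant from $\ell$ on, so $\Tors(M)=\mathcal C_\ell(M)$. The class $\Fac M$ is covariantly finite \cite{AS80}, and the class of extensions of the modules in one covariantly finite class by those in another is covariantly finite \cite{GT}. Hence $\Tors(M)$ is covariantly finite, and therefore functorially finite.
\end{proof}

We now address the first question of the introduction. For this we assume that $K$ is \textit{computable}, meaning that its elements can be listed and that its operations and equality are effective. The algebraic closures of $\mathbb Q$ and $\mathbb F_p$ are examples. An algebra is given by a basis of paths and its multiplication table, and a module is given by matrices. We use the spaces of presentations studied by Derksen and Fei \cite{DF}.

\begin{thm}\label{thm:alg}
There is an algorithm that, given $\Lambda$ and a $\Lambda$-module $M$, decides whether $\Tors(M)$ is functorially finite. If it is, the algorithm returns a $\tau$-rigid module $X$ with $\Tors(M)=\Fac X$.
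\end{thm}

\begin{proof}
We first explain how to find the presilting complex with a given $g$-vector $g\in\ZZ^n$, if there is one. Put
\[
P^0=\bigoplus_{g_v>0}P(v)^{g_v},\qquad P^{-1}=\bigoplus_{g_v<0}P(v)^{-g_v},\qquad H(g)=\Hom(P^{-1},P^0).
\]
By Theorem~\ref{thm:AIR}(b), a presilting complex with $g$-vector $g$ is given by an element of $H(g)$ and is unique up to isomorphism. An element $f\in H(g)$ is presilting if and only if the linear map
\[
\End(P^0)\oplus\End(P^{-1})\longrightarrow H(g),\qquad(a,b)\longmapsto af-fb
\]
is surjective. The entries of its matrix are linear in the coordinates of $f$. So we can compute its minors of size $\dim H(g)$ as polynomials and decide whether one of them is nonzero. If so, we find a presilting $f$ by trying all coordinates from a subset of $K$ with more than $\dim H(g)$ elements. We then put $X_g=\operatorname{Coker}f$.

We may assume that $m=\dim M\geq 1$. For each of the finitely many $g$ with $\|g\|\le N(m)$ for which $X_g$ exists, we test whether
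\[
M\in\Fac X_g\qquad\text{and}\qquad X_g\in\Tors(M).
\]
Both tests require only the computation of traces, the second by Lemma~\ref{lem:filt}. If some $g$ passes both tests, we return $X_g$. Otherwise we answer that $\Tors(M)$ is not functorially finite.

Suppose $g$ passes both tests. By Theorem~\ref{thm:AIR}(a), $\Fac X_g$ is a functorially finite torsion class. It contains $M$ and is contained in $\Tors(M)$, so it equals $\Tors(M)$. Conversely, suppose $\Tors(M)$ is functorially finite, and let $T$ be its basic silting complex. By Theorem~\ref{thm:bound}, the vector $g=g(T)$ satisfies $\|g\|\le N(m)$. Then $X_g\cong H^0(T)$, so $g$ passes both tests.
\end{proof}

In particular, one can decide whether a brick is left finite, and whether the join of two functorially finite torsion classes is functorially finite. The same search also recognizes $c$-vectors, where no module is given in advance.

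\begin{cor}\label{cor:cvec}
There is an algorithm that, given $\Lambda$ and $c\in\ZZ^n$, decides whether $c$ is a $c$-vector of $\Lambda$.
\end{cor}

\begin{proof}
We may assume $c\neq0$, and we must decide whether $c=\pm\udim B$ for a left finite brick $B$. Such a brick has dimension $m=\|c\|$. The corresponding indecomposable $\tau$-rigid module is $H^0$ of a summand of the silting complex of $\Tors(B)$. By Theorem~\ref{thm:bound}, it is one of the modules $X_g$ with $\|g\|\le N(m)$. By Theorem~\ref{thm:DIJ}, it suffices to find the indecomposable modules $X$ in this finite list and to compute the dimension vector of $X/(\rad\End X)X$ for each of them.

To do so, choose a basis $a_1,\dots,a_r$ of $\End X$. A nonzero module $X$ is indecomposable if and only if each $a_i$ has a single eigenvalue $\lambda_i$ and the elements $a_i-\lambda_i$ generate a nilpotent algebra without unit. In that case they span $\rad\End X$. Eigenvalues can be found by searching through $K$, and the rest is linear algebra.
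\end{proof}

\begin{remark}
When $n$ is fixed, the number of vectors $g$ and the sizes of all matrices in the proof of Theorem~\ref{thm:alg} are polynomial in $d$ and $m$. Instead of expanding minors, one can choose the coordinates of $f$ at random from a set with more than $2\dim H(g)$ elements and test this $f$ for being presilting. By the Schwartz--Zippel lemma, this finds the presilting complex with probability at least $1/2$ if it exists. Thus, for fixed $n$, there is a randomized algorithm that uses polynomially many field operations and whose positive answers are always correct.
\end{remark}

For a fixed algebra, the bound in Theorem~\ref{thm:bound} has degree $(n-1)2^n$ in $m$. The next example shows that for even $n$ the degree cannot be less than $n-1$.

\begin{ex}\label{ex:lower}
Let $n=2r$, and let $\Lambda$ be the path algebra of the quiver
\[
1\rightrightarrows2\longrightarrow3\rightrightarrows4\longrightarrow\cdots\longrightarrow 2r-1\rightrightarrows2r.
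\]
Fix $k\geq1$. Let $B_i$ be the Kronecker module $M_k$ of Example~\ref{ex:kronecker}, placed at the vertices $2i-1$ and $2i$. The $B_i$ are bricks without self-extensions, and they have disjoint supports. The space $\Ext^1(B_i,B_j)$ has dimension $e=k(k+1)$ if $j=i+1$ and is zero otherwise.

Put $Z_r=B_r$. Given $Z_{i+1}$, let
\[
0\longrightarrow Z_{i+1}^{\,e}\longrightarrow Z_i\longrightarrow B_i\longrightarrow0
\]
be the universal extension. It has this form because the quotient map $Z_{i+1}\to B_{i+1}$ is bijective at the vertex $2i+1$, and so induces an isomorphism $\Ext^1(B_i,Z_{i+1})\cong\Ext^1(B_i,B_{i+1})$. For the same reason, descending induction on $i$ shows that the connecting map $\Hom(Z_{i+1}^{\,e},B_{i+1})\to\Ext^1(B_i,B_{i+1})$ is bijective and that
\[
\Ext^1(Z_i,B_j)=0,\qquad\dim\Hom(Z_i,B_j)=\delta_{ij}\qquad\text{for all } j.
\]

The module $Z=Z_1\oplus\dots\oplus Z_r$ is filtered by the $B_j$, so it has no self-extensions. Since $\Lambda$ is hereditary, $Z$ is $\tau$-rigid. Therefore $\Tors(B_1,\dots,B_r)=\Fac Z$ is functorially finite, and it is generated in dimension $m=2k+1$. The brick $B_1$ occurs once in the filtration of $Z_1$, so $\End Z_1=K$. Hence $Z_1$ is a summand of the basic support $\tau$-tilting module, and
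\[
\dim Z_1\geq e^{r-1}(2k+1)\geq k^{n-1}.
\]
\end{ex}

Theorem~\ref{thm:bound} depends on closure under all quotients. Our last example, a variant of the Beilinson algebra, shows that its analogue for wide subcategories is false even when $n=m=3$.

\begin{ex}\label{ex:wide}
Let $Q$ have vertices $1,2,3$, arrows $\alpha_0,\dots,\alpha_r\colon1\to2$, and arrows $\beta_0,\dots,\beta_r\colon2\to3$. Composing paths from left to right, impose the relations
\[
\alpha_0\beta_i=\alpha_i\beta_0\quad(1\le i\le r),\qquad\alpha_i\beta_j=0\quad(1\le j\le i\le r).
\]
The resulting algebra $\Lambda$ has dimension $d\le(r+3)^2$. Let $\mathcal W$ be the category of modules on which $\alpha_0$ and $\beta_0$ act invertibly. It is wide, that is, closed under kernels, cokernels, and extensions. Identifying the three vector spaces by means of $\alpha_0$ and $\beta_0$ gives an equivalence between $\mathcal W$ and $\modd R$, where
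\[
R=K\langle z_1,\dots,z_r\rangle/(z_iz_j: j\le i).
\]
This is a local algebra of dimension $2^r$. Hence $\mathcal W$ consists of the modules filtered by a single brick $B$ of dimension $3$. It is functorially finite, because its inclusion into $\modd\Lambda$ is restriction along a homomorphism from $\Lambda$ to the finite dimensional algebra $M_3(R)$ and so has both adjoints. Its indecomposable projective object $P$ has dimension $3\cdot2^r$, which is not bounded by any polynomial in $d$.

It follows that $B$ is not left finite when $r$ is large. To see this, suppose that $\Tors(B)=\Fac X$ with $X$ basic support $\tau$-tilting. The arrows $\alpha_0$ and $\beta_0$ act surjectively on every module in $\Tors(B)$. So the image of a morphism from $X$ to an object of $\mathcal W$ lies in $\mathcal W$. In particular, a nonzero morphism $X\to B$ is surjective. It lifts to $P$, because $X$ is Ext-projective in $\Tors(B)$. The image of the lift is a subobject of $P$ in $\mathcal W$ that maps onto $B$, so it equals $P$. Thus $\dim X\geq3\cdot2^r$, which contradicts Theorem~\ref{thm:bound} for large $r$. The first example of a functorially finite wide subcategory whose torsion closure is not functorially finite is due to Asai \cite{Asai}.
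\end{ex}

We do not know whether the degree $(n-1)2^n$ can be replaced by a polynomial in $n$. The loss occurs in the proof of Theorem~\ref{thm:bound}, where the estimate is squared at each step. We also note that Theorem~\ref{thm:alg} treats one torsion class at a time, and so does not decide whether $\Lambda$ is $\tau$-tilting finite. An algorithm for that problem would follow from Demonet's conjecture, for which we refer to \cite{MP26}, and we do not settle it here.

\begin{thebibliography}{99}

\bibitem{AIR} T.~Adachi, O.~Iyama, and I.~Reiten, \emph{$\tau$-tilting theory}, Compos. Math. \textbf{150} (2014), 415--452.

\bibitem{Asai} S.~Asai, \emph{Semibricks}, Int. Math. Res. Not. IMRN (2020), no.~16, 4993--5054.

\bibitem{Asai26} S.~Asai, \emph{Bicompact torsion classes and conjectures on brick infinite algebras}, arXiv:2604.04505.

\bibitem{AI} S.~Asai and O.~Iyama, \emph{Semistable torsion classes and canonical decompositions in Grothendieck groups}, Proc. Lond. Math. Soc. \textbf{129} (2024).

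\bibitem{AS80} M.~Auslander and S.~O.~Smal{\o}, \emph{Preprojective modules over Artin algebras}, J. Algebra \textbf{66} (1980), 61--122.

\bibitem{AS81} M.~Auslander and S.~O.~Smal{\o}, \emph{Almost split sequences in subcategories}, J. Algebra \textbf{69} (1981), 426--454.

\bibitem{BKT} P.~Baumann, J.~Kamnitzer, and P.~Tingley, \emph{Affine Mirkovi\'c--Vilonen polytopes}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{120} (2014), 113--205.

\bibitem{DIJ} L.~Demonet, O.~Iyama, and G.~Jasso, \emph{$\tau$-tilting finite algebras, bricks, and $g$-vectors}, Int. Math. Res. Not. IMRN (2019), no.~3, 852--892.

\bibitem{DF} H.~Derksen and J.~Fei, \emph{General presentations of algebras}, Adv. Math. \textbf{278} (2015), 210--237.

\bibitem{Fu} C.~Fu, \emph{$c$-vectors via $\tau$-tilting theory}, J. Algebra \textbf{473} (2017), 194--220.

\bibitem{GT} R.~Gentle and G.~Todorov, \emph{Extensions, kernels and cokernels of homologically finite subcategories}, in Representation theory of algebras (Cocoyoc, 1994), CMS Conf. Proc. \textbf{18}, Amer. Math. Soc., 1996, 227--235.

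\bibitem{IRTT} O.~Iyama, I.~Reiten, H.~Thomas, and G.~Todorov, \emph{Lattice structure of torsion classes for path algebras}, Bull. Lond. Math. Soc. \textbf{47} (2015), 639--650.

\bibitem{MS} F.~Marks and J.~\v{S}\v{t}ov\'i\v{c}ek, \emph{Torsion classes, wide subcategories and localisations}, Bull. Lond. Math. Soc. \textbf{49} (2017), 405--416.

\bibitem{MT} O.~Mendoza and H.~Treffinger, \emph{Stratifying systems through $\tau$-tilting theory}, Doc. Math. \textbf{25} (2020), 701--720.

\bibitem{MP23} K.~Mousavand and C.~Paquette, \emph{Minimal ($\tau$-)tilting infinite algebras}, Nagoya Math. J. \textbf{249} (2023), 221--238.

\bibitem{MP26} K.~Mousavand and C.~Paquette, \emph{A proof of the second brick-Brauer--Thrall conjecture for $E$-infinite algebras}, arXiv:2609.31417.

\bibitem{Sma} S.~O.~Smal{\o}, \emph{Torsion theories and tilting modules}, Bull. Lond. Math. Soc. \textbf{16} (1984), 518--522.

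\bibitem{Tre} H.~Treffinger, \emph{On sign-coherence of $c$-vectors}, J. Pure Appl. Algebra \textbf{223} (2019), 2382--2400.

\end{thebibliography}

\end{document}
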